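# A short proof of the Chill–Fiorenza–Król characterisation of normal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chill, Fiorenza and Król identified the normal spaces of Bénilan and Crandall with the exact interpolation spaces of $(L^1,L^\infty)$ for three classes of positive or order preserving operators. Their proof combines Banach lattice theory with the Calderón–Ryff theorem. We give a short, self-contained proof that uses neither. The required positive contraction is obtained directly, for functions of arbitrary sign, from one elementary inequality and one Hahn–Banach extension.

## 1. Introduction

### The theorem

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. All functions are real valued, and $\Sigma=L^1+L^\infty$. For $f\in\Sigma$ and $t>0$ put

$$K(f,t)=\inf\{\|f_0\|_1+t\|f_1\|_\infty: f=f_0+f_1\},\qquad f^*(t)=\inf\{s\ge0:\mu(|f|>s)\le t\}.$$

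A decomposition $f=f_0+f_1$ always has $f_0\in L^1$ and $f_1\in L^\infty$. Write

- $g\ll f$ if $\int_0^t(g^\pm)^*\le\int_0^t(f^\pm)^*$ for all $t>0$ and both signs;
- $g\ll_K f$ if $K(g^\pm,t)\le K(f^\pm,t)$ for all $t>0$ and both signs.

Let $D\subseteq\Sigma$, $S:D\to\Sigma$ and $C\ge0$. We use the definitions of [CFK].

- $S$ is a *positive Gagliardo–Peetre operator* with constant $C$ if, for each $f\in D$, each decomposition $f=f_0+f_1$ and each $\varepsilon>0$, there is a decomposition $Sf=g_0+g_1$ with
$$\|g_0^\pm\|_1\le C\|f_0^\pm\|_1+\varepsilon,\qquad \|g_1^\pm\|_\infty\le C\|f_1^\pm\|_\infty+\varepsilon .$$
- $S$ is an *admissible Lipschitz operator* with constant $C$ if $\|Su-Sv\|_r\le C\|u-v\|_r$ whenever $u,v\in D$, $r\in\{1,\infty\}$ and $u-v\in L^r$.
- $D$ is a *solid lattice* if it is closed under $\vee$ and $\wedge$ and contains every function that lies between two of its elements.

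**Theorem** ([CFK, Theorem 1.1]). *Let $X$ be a Banach space with continuous inclusions $L^1\cap L^\infty\subseteq X\subseteq\Sigma$. Put $\|h\|_X=\infty$ for $h\notin X$. The following are equivalent.*

**(i)** *$\|g\|_X\le\|f\|_X$ whenever $f\in X$, $g\in\Sigma$ and $g\ll f$. That is, $X$ is normal.*

**(ii)** *$\|g\|_X\le\|f\|_X$ whenever $f\in X$, $g\in\Sigma$ and $g\ll_K f$.*

**(iii)** *$\|Sf\|_X\le C\|f\|_X$ for every positive Gagliardo–Peetre operator $S:D\to\Sigma$ with constant $C$ and every $f\in D\cap X$.*

**(iv)** *$\|Su-Sv\|_X\le C\|u-v\|_X$ for every order preserving admissible Lipschitz operator $S$ with constant $C$ on a solid lattice $D$, and all $u,v\in D$ with $u-v\in X$.*

**(v)** *$\|Tf\|_X\le C\|f\|_X$ for every positive linear $T:\Sigma\to\Sigma$ of norm at most $C$ on both $L^1$ and $L^\infty$, and every $f\in X$.*

### Previous proofs

Bénilan and Crandall [BC], building on Brezis and Strauss [BrS], proved a variant of (i)⇔(iv). The only proof of the full theorem that I know is the one in [CFK]. It passes through results on general couples of Banach lattices, which are not reproved here. These use decomposition lemmas, a comparison of the functionals $K$ and $K_\infty$, Dedekind completeness and band projections.

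The main difficulty is (v)⇒(i). For this, [CFK] quotes the Calderón–Ryff theorem [Ca, R]: if $f,g\ge0$ and $g\ll f$, then $g=Tf$ for a positive contraction $T$ of $L^1$ and $L^\infty$. It is applied to the positive and negative parts separately, and the two operators are then glued. The standard proofs of Calderón's theorem follow two routes.

1. **Discretisation.** One proves the Hardy–Littlewood–Pólya theorem on substochastic matrices and transfers it to simple functions on $\Omega$. One then takes a Banach limit of the resulting operators and applies the Radon–Nikodym theorem [Ca], [BS, Chapter 3, §2]. See [Le] for variants of the finite step.
2. **Compactness.** One proves that the contractions form a compact set in a weak operator topology. One then computes the support function of the orbit of $f$ by rearrangements and applies a separation theorem; see [F, §373].

A recent signed majorization theorem [U, Theorem 1] treats integrable functions. It produces an approximating sequence of operators by reduction to known results on finite measure spaces.

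### What is new

The contribution is the proof, chiefly that of Proposition 2, which contains the Calderón–Ryff theorem.

Beyond basic integration theory we use only the Hahn–Banach and Radon–Nikodym theorems. Route 1 already needs both in its final step. We replace all of its earlier steps by a single inequality, (3) below. The construction needs no matrices, no operators between $\Omega$ and an interval, no approximation of $f$ or $g$, and no compactness. Signs, atoms and functions that do not vanish at infinity need no separate treatment.

The other implications each follow from one truncation. No result of [CFK] is used.

Several ideas are borrowed. Lemma 1 is classical, and we include its proof. Bounding functions of two variables by $a(x)+b(y)$ comes from Kantorovich duality. Testing against a maximum of affine functions is familiar from the theory of the convex order, as in Strassen [St]. Recovering an operator from set functions is the last step of route 1. Inequality (7) is the trick of Crandall and Tartar [CT].

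## 2. The relation $\ll$

For measurable $h$ and $\lambda\ge0$ put

$$E_h(\lambda)=\int(h-\lambda)^+\,d\mu\in[0,\infty].$$

If $h=h_0+h_1\in\Sigma$, then $(h-\lambda)^+\le|h_0|$ for $\lambda\ge\|h_1\|_\infty$. So $E_h(\lambda)$ is finite for large $\lambda$, and it tends to $0$ as $\lambda\to\infty$ by dominated convergence.

**Lemma 1.** *For $f\in\Sigma$ and $t>0$,*

$$K(f^+,t)=\inf_{\lambda\ge0}\big(E_f(\lambda)+t\lambda\big)=\int_0^t(f^+)^*. \tag{1}$$

*Hence $\ll$ and $\ll_K$ coincide. Moreover, $g\ll f$ implies*

$$E_g\le E_f\quad\text{and}\quad E_{-g}\le E_{-f}. \tag{2}$$

*Proof.* Since $E_{\pm f}=E_{f^\pm}$, it suffices to consider nonnegative functions.

The splitting $f=(f-\lambda)^++f\wedge\lambda$ gives $K(f,t)\le E_f(\lambda)+t\lambda$. Conversely, if $f=f_0+f_1$ and $\lambda=\|f_1\|_\infty$, then $E_f(\lambda)\le\|f_0\|_1$. This proves the first equality.

Since $f$ and $f^*$ have the same distribution function,

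$$E_f(\lambda)=\int_0^\infty(f^*-\lambda)^+\ \ge\ \int_0^tf^*-t\lambda .$$

As $f^*$ is nonincreasing, equality holds when $\lambda=f^*(t)$, which proves the second equality. For the same reason $E_f(\lambda)=\sup_{t>0}\big(\int_0^tf^*-t\lambda\big)$, which gives (2). ∎

## 3. Construction of the operator

**Proposition 2.** *If $f,g\in\Sigma$ satisfy (2), then there is a positive linear operator $T:\Sigma\to\Sigma$, contractive on $L^1$ and on $L^\infty$, with $Tf=g$.*

*Proof.* In this proof we work with everywhere defined, finite functions rather than equivalence classes. Let $\mathcal S$ be the linear span of the indicators $1_A$ with $\mu(A)<\infty$. Write $(\theta\otimes h)(x,y)=\theta(x)h(y)$. We first construct the form $\theta\otimes h\mapsto\int\theta\,Th$, and then read off $T$.

**Step 1: the key inequality.** *Let $\theta,a\in\mathcal S$ and $b\in L^1$, with $a,b\ge0$. Then*

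$$\theta(x)f(y)\le a(x)+b(y)\ \text{ for all }x,y\quad\Longrightarrow\quad\int\theta g\le\int a+\int b. \tag{3}$$

To see this, put

$$\varphi(s)=\max_{x\in\Omega}\big(\theta(x)s-a(x)\big)^+,\qquad s\in\mathbb R .$$

Then $\theta g\le a+\varphi(g)$ by the definition of $\varphi$, and $\varphi(f)\le b$ by hypothesis.

The pair $(\theta,a)$ takes finitely many values. So $\varphi$ is convex and piecewise affine with finitely many pieces, and $\varphi\ge0=\varphi(0)$. It is therefore a finite sum of functions $c\,(\pm s-\lambda)^+$ with $c,\lambda\ge0$: moving away from $0$ in either direction, add one term for the initial slope and one at each corner. By (2), $\int\varphi(g)\le\int\varphi(f)$. Hence

$$\int\theta g\ \le\ \int a+\int\varphi(g)\ \le\ \int a+\int\varphi(f)\ \le\ \int a+\int b .$$

**Step 2: Hahn–Banach.** Let $V$ be the vector space of functions on $\Omega\times\Omega$ that are finite sums of terms $1_A\otimes h$, with $\mu(A)<\infty$ and $h\in\Sigma$. For $H\in V$ put

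$$p(H)=\inf\Big\{\int a+\int b\ :\ 0\le a\in\mathcal S,\ \ 0\le b\in L^1,\ \ H(x,y)\le a(x)+b(y)\text{ for all }x,y\Big\}.$$

Clearly $p$ is nonnegative, subadditive and positively homogeneous. For $\lambda\ge0$ we have $1_A(x)h(y)\le\lambda1_A(x)+(h(y)-\lambda)^+$. Thus $p(1_A\otimes h)\le\lambda\mu(A)+E_h(\lambda)$, and in particular $p$ is finite on $V$.

On the subspace $\{\theta\otimes f:\theta\in\mathcal S\}$ define $\ell(\theta\otimes f)=\int\theta g$. This is well defined: if $\theta\otimes f=0$, then (3) for $\pm\theta$ and $a=b=0$ gives $\int\theta g=0$. By (3), $\ell\le p$ on this subspace. The Hahn–Banach theorem extends $\ell$ to a linear functional on $V$ with $\ell\le p$. So, for $\mu(A)<\infty$, $h\in\Sigma$ and $\lambda\ge0$,

$$\ell(1_A\otimes f)=\int_Ag,\qquad \ell(1_A\otimes h)\le\lambda\mu(A)+E_h(\lambda). \tag{4}$$

**Step 3: Radon–Nikodym.** Fix $h\in\Sigma$. The set function $\nu_h(A)=\ell(1_A\otimes h)$ is finitely additive on sets of finite measure. By (4),

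$$\pm\nu_h(A)\le\lambda\mu(A)+E_{\pm h}(\lambda).$$

Since $E_{\pm h}(\lambda)\to0$ as $\lambda\to\infty$, it follows that $\nu_h(A)\to0$ as $\mu(A)\to0$. So on each set of finite measure, $\nu_h$ is countably additive and absolutely continuous, and it has an integrable density. These densities agree almost everywhere on overlaps. By $\sigma$-finiteness they define a function $Th$, unique up to null sets, with

$$\int_ATh=\ell(1_A\otimes h)\qquad(\mu(A)<\infty).$$

By uniqueness, $T$ is linear and $Tf=g$.

The inequality in (4) now reads $\int_A(Th-\lambda)\le E_h(\lambda)$. Letting $A$ increase to $\{Th>\lambda\}$ gives

$$\int(Th-\lambda)^+\le\int(h-\lambda)^+\qquad(h\in\Sigma,\ \lambda\ge0). \tag{5}$$

This yields the remaining properties.

- With $\lambda=0$ and $h\le0$, it gives $Th\le0$. So $T$ is positive.
- With $\lambda=0$, adding the inequalities for $h$ and $-h$ gives $\|Th\|_1\le\|h\|_1$.
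- With $\lambda=\|h\|_\infty$, the inequalities for $h$ and $-h$ give $\|Th\|_\infty\le\|h\|_\infty$.

In particular, $T$ respects equality almost everywhere and maps $\Sigma$ into $\Sigma$. ∎

## 4. Proof of the Theorem

For $f\in\Sigma$ and $\lambda,\kappa\ge0$, consider the truncation $\tau=(-\kappa)\vee(f\wedge\lambda)$. It lies pointwise between $0$ and $f$, and

$$\tau^+\le\lambda,\qquad\tau^-\le\kappa,\qquad(f-\tau)^+=(f-\lambda)^+,\qquad(f-\tau)^-=(-f-\kappa)^+. \tag{6}$$

**(i)⇔(ii).** The two relations coincide by Lemma 1.

**(ii)⇒(iii).** Let $f\in D\cap X$ and $\varepsilon>0$. Take any $\lambda,\kappa\ge0$ for which $E_f(\lambda)$ and $E_{-f}(\kappa)$ are finite. Apply the Gagliardo–Peetre condition to $f=(f-\tau)+\tau$. By (6) we obtain $Sf=g_0+g_1$ with

$$\|g_0^+\|_1\le CE_f(\lambda)+\varepsilon,\qquad g_1\le C\lambda+\varepsilon .$$

Hence $E_{Sf}(C\lambda+\varepsilon)\le CE_f(\lambda)+\varepsilon$, and (1) gives

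$$K((Sf)^+,t)\le C\big(E_f(\lambda)+t\lambda\big)+(1+t)\varepsilon .$$

Take the infimum over $\varepsilon$ and $\lambda$. By (1), $K((Sf)^+,t)\le CK(f^+,t)$. The same argument with $\kappa$ treats the negative parts. So $Sf\ll_K Cf$, and (ii) gives $\|Sf\|_X\le C\|f\|_X$.

**(iii)⇒(iv).** Let $S$ and $D$ be as in (iv). For all $u,v\in D$, order preservation gives $(Su-Sv)^+\le S(u\vee v)-Sv$, and we have $u\vee v-v=(u-v)^+$. Using this also with $u$ and $v$ exchanged, we get

$$\|(Su-Sv)^\pm\|_r\le C\|(u-v)^\pm\|_r\qquad\text{if }u-v\in L^r,\ r\in\{1,\infty\}. \tag{7}$$

Now fix $u,v\in D$ with $f=u-v\in X$. By (iii), it suffices to show that the map $f\mapsto Su-Sv$, with the one-point domain $\{f\}$, is a positive Gagliardo–Peetre operator with constant $C$.

Given $f=f_0+f_1$, take $\lambda=\|f_1^+\|_\infty$ and $\kappa=\|f_1^-\|_\infty$, and put $w=v+\tau$. Then $u\wedge v\le w\le u\vee v$, so $w\in D$. Since $-\kappa\le f_1\le\lambda$, (6) gives

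$$(u-w)^\pm\le f_0^\pm,\qquad\|(w-v)^\pm\|_\infty\le\|f_1^\pm\|_\infty .$$

By (7), $g_0=Su-Sw$ and $g_1=Sw-Sv$ form the required decomposition of $Su-Sv$.

**(iv)⇒(v).** Take $S=T$, $D=\Sigma$ and $v=0$.

**(v)⇒(i).** Let $f\in X$ and $g\ll f$. Lemma 1 and Proposition 2 give a positive contraction $T$ of $L^1$ and $L^\infty$ with $g=Tf$. By (v), $\|g\|_X\le\|f\|_X$. ∎

## 5. A complement: arbitrary measures

This section is not needed for the Theorem. It shows that the hypothesis of $\sigma$-finiteness can be dropped. For Calderón's theorem this is known [Cw, pp. 232–233].

Only Step 3 used $\sigma$-finiteness. For a general measure, put

$$q(h)=\inf\{\lambda\ge0:E_h(\lambda)<\infty\},\qquad \alpha=q(f),\qquad\beta=q(-f).$$

By (2) and Chebyshev's inequality, the set $\Omega'=\{g>\alpha\}\cup\{g<-\beta\}$ is $\sigma$-finite. So Step 3 defines $Th$ on $\Omega'$.

The functional $q$ is finite and sublinear on $\Sigma$. By Hahn–Banach there are linear functionals $\omega_\pm\le q$ with $\omega_+(f)=\alpha$ and $\omega_-(-f)=\beta$. Outside $\Omega'$ define

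$$Th=\frac{g^+}{\alpha}\,\omega_+(h)+\frac{g^-}{\beta}\,\omega_-(h),\qquad\text{with }0/0=0 .$$

There we have $Tf=g$ and $Th\le q(h)$. Hence $(Th-\lambda)^+$ vanishes outside $\Omega'$ whenever $E_h(\lambda)<\infty$, and (5) still holds. So Proposition 2 and the Theorem hold on every measure space.
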